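\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\sHom}{\mathscr{H}om}

\begin{document}

\title{Estimating Reeb Chords from a Single Exact Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of W.~Li's lower bounds for Reeb chords of a closed
Legendrian in a 1-jet bundle that carries a compactly supported sheaf $F$.
The bounds hold with Betti numbers taken in the local system $\mu hom(F,F)$.
When this system is constant, as it is in microlocal rank one and as Li's
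proofs tacitly assume, we recover his inequalities with no orientability or
spin condition, and we double his bound for Hamiltonian pushoffs. We also show
that his two bounds on self chords are false without such an assumption.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and Background}
Let $M$ be an $n$-manifold. The jet bundle $J^1(M)=T^*M\times\R$ has the
contact form $\alpha=dt-\xi\,dx$, whose Reeb flow $T_c$ translates $t$ by $c$.
The Reeb chords of a closed Legendrian $\Lambda\subset J^1(M)$ are thus the
double points of its projection to $T^*M$.

An inequality in the spirit of Arnold \cite{Arnold} bounds their number from
below by half the total Betti number of $\Lambda$. It fails in general
\cite{EEMS}. For horizontally displaceable $\Lambda$, it was proved by
Ekholm--Etnyre--Sullivan and Ekholm--Etnyre--Sabloff \cite{EESori,EESdual} given
an augmentation, and by Dimitroglou Rizell--Golovko \cite{DRG} given a matrix
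representation. Sabloff--Traynor \cite{ST} worked with generating families.
Dimitroglou Rizell--Sullivan \cite{DRS} used barcodes to bound the number of
chords between $\Lambda$ and a pushoff of small oscillation.

Li \cite{Li} gave versions of both kinds of bound for Legendrians carrying a
compactly supported sheaf. The purpose of this paper is to prove them by a
shorter argument, and to correct their statement in higher microlocal rank.

\subsection{Results and Methods}
Fix a field $\Bbbk$ and put $X=M\times\R$. Let $D_\Lambda$ consist of the
bounded complexes of sheaves on $X$ with \emph{compact support}, singular
support at infinity in $\Lambda$, and finite dimensional microstalks. The last
condition is automatic for the constructible sheaves of
\cite[Definition 3.5]{Li}. For $F\in D_\Lambda$ set
\[
\E=\mu hom(F,F)|_\Lambda,\qquad h_i(F)=\dim H^i(\Lambda;\E).
\]
If $F$ has microlocal rank $r\geq1$, then $\E$ is a local system of rank $r^2$.
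It is constant if $r=1$, or if the components of $\Lambda$ are simply connected.
Whenever it is constant, $h_i(F)=r^2b_i(\Lambda;\Bbbk)$.

In the next three theorems $\Lambda$ is closed and chord generic. We write
$\Q(\Lambda)$ for its set of chords and $\Q_i(\Lambda)$ for those of degree $i$.

\begin{theorem}\label{pure}
If $F\in D_\Lambda$ has microlocal rank $r$, then
\[
r^2\big(|\Q_i(\Lambda)|+|\Q_{n-i}(\Lambda)|\big)\geq h_i(F).
\]
In particular, if $\E$ is constant, then
$|\Q_i(\Lambda)|+|\Q_{n-i}(\Lambda)|\geq b_i(\Lambda;\Bbbk)$.
\end{theorem}

\begin{theorem}\label{mixed}
If the microstalks of $F\in D_\Lambda$ have total dimension at most $r$, then
\[
2r^2|\Q(\Lambda)|\geq\sum_i h_i(F).
\]
In particular, if $\E$ is a nonzero constant complex, then
$|\Q(\Lambda)|\geq\frac12\sum_i b_i(\Lambda;\Bbbk)$.
\end{theorem}

For a contact Hamiltonian $H_s$ with flow $\varphi^s_H$, let
\[
\|H\|=\int_0^1\Big(\max_{\varphi_H^s(\Lambda)}H_s
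-\min_{\varphi_H^s(\Lambda)}H_s\Big)\,ds .
\]
Let $c_i\in(0,\infty]$ be the least length of a chord of degree $i$ or $n-i$.
Let $\Q(\Lambda,\Lambda')$ be the set of chords between $\Lambda$ and
$\Lambda'$, that is, of pairs in $\Lambda\times\Lambda'$ with the same image in
$T^*M$.

\begin{theorem}\label{pushoff}
Let $F\in D_\Lambda$ have microlocal rank $r$, and suppose that the projections
of $\Lambda$ and $\Lambda'=\varphi^1_H(\Lambda)$ to $T^*M$ are transverse. Then
\[
r^2|\Q(\Lambda,\Lambda')|\geq 2\sum_{i:\ c_i>\|H\|}h_i(F).
\]
In particular, if $\E$ is constant, then
$|\Q(\Lambda,\Lambda')|\geq2\sum_{i:\,c_i>\|H\|}b_i(\Lambda;\Bbbk)$.
\end{theorem}

The final assertions are Theorems 1.2, 1.3 and 1.8 of \cite{Li}, the last one
improved by a factor of $2$. Li states them with no condition on $\E$. However,
his proofs pass through the identification
$\Gamma(\Lambda;\E)\simeq C^*(\Lambda;\Bbbk^{r^2})$ at the end of the proof of
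\cite[Theorem 4.11]{Li}, or its analogue for complexes. The theorem of
Guillermou invoked there only gives $\E\simeq\mathscr{E}nd(L)$ for some local
system $L$. This gap cannot be filled.

\begin{theorem}\label{counter}
Let $\Bbbk$ be an infinite field of characteristic $2$. Each of the following
occurs for an orientable $M$, a closed connected spin chord generic Legendrian
$\Lambda\subset J^1(M)$, and a sheaf $F\in D_\Lambda$ with perfect stalks.
\begin{enumerate}
\item $n=7$ and $F$ has microlocal rank $8$, but
$|\Q_2(\Lambda)|+|\Q_5(\Lambda)|\leq2$ and $b_2(\Lambda;\Bbbk)=4$.
\item $F$ has microstalk $\Bbbk^4\oplus\Bbbk^4[-1]$, but
$|\Q(\Lambda)|<\frac12\sum_ib_i(\Lambda;\Bbbk)$.
\end{enumerate}
\end{theorem}

\begin{remark}
So Theorems 1.2 and 1.3 of \cite{Li} are false as stated. Theorems
\ref{pure}--\ref{pushoff} apply to every sheaf allowed there, and give Li's
bounds wherever his identification is valid. We do not decide whether the
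pushoff bound with ordinary Betti numbers holds for nonconstant $\E$.
\end{remark}

\subsubsection{One triangle at every level}
The complexes $Hom(F,T_{u*}F)$ fit, up to a shift, into a compactly supported
sheaf on the $u$-line. Sato's triangle shows that its jump at any $c\in\R$ is the
cohomology of $\mu hom(F,T_{c*}F)$. At $c=0$ this is $H^*(\Lambda;\E)$. At
$c\neq0$ it is a sum over chords, and each term is the local cohomology of an
ordinary Morse function. The jump at $0$ must be cancelled by the others, which
gives Theorems \ref{pure} and \ref{mixed}.

\subsubsection{Persistence structure}
For Theorem \ref{pushoff} we add the time of the isotopy as a second variable.
The stalks of the resulting sheaf on $\R^2$ form a functor on an ordered plane,
and the energy estimate is the relation $(u,0)\preceq(u,e)\preceq(u+e,0)$.

\begin{remark}
We indicate what is borrowed and what is saved. The sheaf on the line comes from
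Tamarkin \cite{Tam}. Comparing its jump at $0$ with its other jumps is the idea
of the second and shorter of Li's two proofs \cite[Section 6.3]{Li}. The jump
formula is due to Ike \cite{Ike}, in the setting of embedded exact Lagrangians.
We prove it directly from Sato's triangle, in the spirit of the Sato--Sabloff
sequence of \cite{Li} and Kuo--Li \cite{KL}. Deriving energy estimates from a
cone containing the singular support goes back to \cite{Tam,GS,AI}.

The saving comes from treating all levels at once and never computing the stalks
themselves. For self chords we need neither Sabloff duality nor barcodes. We
also dispense with three steps common to both of Li's proofs: the computation of
his complexes $Hom_\pm$, Guillermou's classification of microlocal sheaves, and
the stratified computation at a chord. The last is replaced by the single
formula in Lemma \ref{local}, which, unlike the computation in \cite{Ike}, uses
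no contact transformation. For pushoffs we do not use the Asano--Ike stability
theorem. The sheaf theory we quote is listed in Section \ref{sheaves}, and
consists of textbook results from \cite{KS} and the theorem of \cite{GKS}.
\end{remark}

\subsection{Organization of the Paper}
Sections \ref{contact} and \ref{sheaves} fix conventions and state the quoted
results. Theorems \ref{pure} and \ref{mixed} are proved in Sections
\ref{trianglesec}, \ref{localsec} and \ref{selfsec}. Theorem \ref{pushoff} needs
Sections \ref{persistsec} and \ref{pushsec} as well. Appendix \ref{app} proves
Theorem \ref{counter} and is not used elsewhere.

\section{Preliminaries in Contact Topology}\label{contact}

\subsection{Chords and their Grading}
We identify $(x,\xi,t)\in J^1(M)$ with the ray spanned by $dt-\xi\,dx$ in
$T^*_{(x,t)}X$. A Legendrian is \emph{chord generic} if its projection to $T^*M$
has only transverse double points. Call $p\in\Lambda$ \emph{graphical} if near
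$p$ the Legendrian is the 1-jet of a function $f_p$.

Let $d$ be a Maslov potential, with the convention that at a cusp $d$ is larger
by one on the lower sheet. If a chord $\gamma$ runs from a graphical point $a$ up
to a graphical point $b$, its degree is given by
\begin{equation}\label{degree}
n-\deg\gamma=d(a)-d(b)+\operatorname{ind}(f_b-f_a)-1,
\end{equation}
as in \cite[Definition 2.11]{Li}. The right side is the Conley--Zehnder grading
of \cite[Lemma 3.4]{EESnon}, which is defined for all chords.

\subsection{Normalizing an Isotopy}

\begin{lemma}\label{normal}
If $\|H\|<e$, there is a Legendrian isotopy $(\Lambda_s)_{s\in\R}$ equal to
$\Lambda$ for $s\leq0$ and to a Reeb translate of $\varphi_H^1(\Lambda)$ for
$s\geq e$, whose Hamiltonian takes values in $[0,1]$ on $\Lambda_s$.
\end{lemma}
\begin{proof}
Choose smooth functions with $a(s)<H_s<b(s)$ on $\varphi^s_H(\Lambda)$ and
$e'=\int_0^1(b-a)<e$. Translate $\varphi_H^s(\Lambda)$ by $-\int_0^sa$ and use
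$\int_0^s(b-a)$ as time. The Hamiltonian now lies in $[0,1]$. Finally
reparametrize by a smooth map $\R\to[0,e']$ with derivative in $[0,1]$, equal to
$0$ on $(-\infty,0]$ and to $e'$ on $[e,\infty)$.
\end{proof}

\section{Preliminaries in Sheaf Theory}\label{sheaves}

All functors are derived. We write $\dot T^*X$ for the complement of the zero
section.

\subsection{Singular Supports}
For a closed submanifold $i\colon Z\to Y$ and a sheaf $W$ on $Y$, let
\[
\theta_i(W)\colon i^{-1}W\otimes i^!\Bbbk\longrightarrow i^!W
\]
be the morphism adjoint to $W\otimes i_*i^!\Bbbk\to W$. One calls $i$
\emph{non-characteristic} for $W$ if $SS(W)$ contains no nonzero covector
vanishing on $TZ$. Let $q_1,q_2$ be the projections from a product.

\begin{proposition}[{\cite[Propositions 5.4.2, 5.4.13, 5.4.4, 5.4.5]{KS}}]
\label{ss}\leavevmode
\begin{enumerate}
\item $SS(\sHom(q_1^{-1}F,q_2^!G))\subset(-SS(F))\times SS(G)$.
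\item If $i$ is non-characteristic for $W$, then $\theta_i(W)$ is an
isomorphism, and every covector in $SS(i^!W)$ is the restriction of one in
$SS(W)$.
\item If $f$ is proper on the support of $K$, every covector in $SS(f_*K)$ pulls
back to a covector in $SS(K)$ at some point of the fibre.
\item A sheaf with singular support in the zero section is locally constant.
\end{enumerate}
\end{proposition}

The next result is needed only for Theorem \ref{pushoff}.

\begin{proposition}[{\cite[Proposition 5.2.3]{KS}}]\label{cutoff}
Let $C\subset\R^m$ be a closed convex cone, and let $P$ be a sheaf on $\R^m$ such
that every covector in $SS(P)$ is $\leq0$ on $C$. Then $P$ is pulled back from the
topology formed by the open sets $U$ with $U+C=U$.
\end{proposition}

Write $z\preceq z'$ if $z'-z\in C$. Any such $U$ that contains $z$ then contains
$z'$. So the stalks $H^*P_z$ form a functor on $(\R^m,\preceq)$, whose maps are
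given by continuation of sections along segments.

\subsection{Microlocalization}
The conic sheaf $\mu hom(F,G)$ on $T^*X$ is by definition the microlocalization
of $W=\sHom(q_1^{-1}F,q_2^!G)$ along the diagonal $\delta\colon X\to X\times X$.

\begin{proposition}[{\cite[Sections 4.3, 4.4, Corollary 5.4.10]{KS}}]
\label{muhom}\leavevmode
\begin{enumerate}
\item \textup{(Sato's triangle)} The cone of $\theta_\delta(W)$ is the direct
image of $\mu hom(F,G)|_{\dot T^*X}$ on $X$.
\item $\mu hom(F,G)$ is supported in $SS(F)\cap SS(G)$. Hence its stalk at $p$
depends only on the classes of $F$ and $G$ in $D^b(X;p)$, the quotient by the
sheaves whose singular support misses $p$.
\item If $\phi(z)=0$ and $p=d\phi(z)\neq0$, then
$\mu hom(\Bbbk_{\{\phi=0\}},G)_p\simeq(\Gamma_{\{\phi\geq0\}}G)_z$.
\end{enumerate}
\end{proposition}

Suppose that the singular support at infinity of $F$ lies in a smooth Legendrian
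$\Lambda$. At each $p\in\Lambda$ it has a \emph{microstalk} $A_p$, a complex
defined up to shift. It has \emph{microlocal rank $r$} if every $A_p$ is a shift
of $\Bbbk^r$.

\begin{proposition}[{\cite[Proposition 6.6.1, Sections 7.2, 7.5]{KS}; see also
\cite[Section 1.4]{Gui}}]\label{microstalk}\leavevmode
\begin{enumerate}
\item If $p$ is graphical, then $F\simeq(A_p)_{\{t=f_p(x)\}}$ in $D^b(X;p)$. We
use this to fix the shift of $A_p$. In microlocal rank $r$ we have
$A_p=\Bbbk^r[d(p)]$ for a Maslov potential $d$.
\item $\E$ is locally constant, with stalk $Hom(A_p,A_p)$. In microlocal rank
$1$, the identity of $F$ induces $\Bbbk_\Lambda\simeq\E$.
\end{enumerate}
\end{proposition}

Chords are graded by the potential in (1). This choice matters only when
$\Lambda$ is disconnected.

\subsection{Hamiltonian Isotopies}

\begin{theorem}[{\cite[Theorem 3.7, Proposition 3.12]{GKS},
\cite[Theorem 7.2.1]{KS}}]\label{gks}
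Let $(\Lambda_s)_{s\in\R}$ be an isotopy of closed Legendrians with Hamiltonian
$H_s$, stationary for large $|s|$, and let $F\in D_{\Lambda_0}$. There is a sheaf
$\mathscr G$ on $X\times\R$, with support proper over $\R$ and with
$\mathscr G|_{s=0}=F$, whose nonzero singular covectors have the form
\[
\tau\big(dt-\xi\,dx-H_s(x,\xi,t)\,ds\big),\qquad\tau>0,\quad(x,\xi,t)\in\Lambda_s.
\]
Each restriction $G_s$ lies in $D_{\Lambda_s}$. It has the same $\E$ as $F$ and,
up to shift, the same microstalks.
\end{theorem}

\begin{remark}\label{generic}
We assume from now on that all chord endpoints are graphical, as
\eqref{degree} presupposes. This loses nothing. Choose a compactly supported
Hamiltonian diffeomorphism of $T^*M$ which is a small generic rotation near each
of the finitely many multiple points, so that all branches there become
transverse to the fibres. Its lift to $J^1(M)$ preserves $\alpha$, hence chords,
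lengths, degrees and oscillations. Theorem \ref{gks} carries $F$ along.
\end{remark}

\section{The Exact Triangle}\label{trianglesec}

Let $\Lambda,\Lambda'$ be closed Legendrians, $F\in D_\Lambda$ and
$G\in D_{\Lambda'}$.

\begin{definition}\label{defP}
Let $j\colon X\times\R\to X\times X$ be the embedding
$j(x,t,u)=((x,t),(x,t-u))$, and let $u\colon X\times\R\to\R$ be the projection.
Set
\[
W=\sHom(q_1^{-1}F,q_2^!G),\qquad K=j^!W,\qquad P=P(F,G)=u_*K .
\]
\end{definition}

All three have compact support, since
$\operatorname{supp}W\subset\operatorname{supp}F\times\operatorname{supp}G$.

\begin{lemma}\label{ssP}
The embedding $j$ is non-characteristic for $W$. A nonzero covector of $SS(P)$ at
$c$ is a negative multiple of $du$, and exists only if
$\Lambda\cap T_c\Lambda'\neq\varnothing$.
\end{lemma}
\begin{proof}
Take $\eta+\tau\,dt\in SS(F)$ at $(x,t)$ and $\eta'+\tau'dt\in SS(G)$ at
$(x,t-u)$, where $\eta,\eta'\in T_x^*M$. Each is zero or has positive
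$dt$-component. The corresponding covector of $(-SS(F))\times SS(G)$ restricts
under $j$ to
\[
(\eta'-\eta)+(\tau'-\tau)\,dt-\tau'du .
\]
This vanishes only if both covectors do. It is a nonzero multiple of $du$ only if
$\eta=\eta'$ and $\tau=\tau'>0$, which gives a point of
$\Lambda\cap T_u\Lambda'$. Now apply Proposition \ref{ss}.
\end{proof}

Suppose that $\Lambda$ meets $T_c\Lambda'$ for only finitely many $c$. Then $P$ is
locally constant away from these values. Let $P_{c-}$ and $P_{c+}$ be its stalks
just to the left and right of $c$. As $du\notin SS(P)$, the restriction
$P_c\to P_{c-}$ is an isomorphism. Denote the other restriction by
$\kappa_c\colon P_c\to P_{c+}$, and put
\[
\mu_c=\mu_c(F,G)=\Gamma\big(\dot T^*X;\mu hom(F,T_{c*}G)\big)
=\Gamma\big(\Lambda\cap T_c\Lambda';\mu hom(F,T_{c*}G)\big).
\]

\begin{theorem}\label{triangle}
For every $c\in\R$ there is an exact triangle
$\mu_c\to P_c\xrightarrow{\kappa_c}P_{c+}\xrightarrow{+1}$.
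\end{theorem}
\begin{proof}
Let $i\colon X\to X\times\R$ be the slice $u=c$. Translating the second factor of
$X\times X$ by $c$ turns $ji$ into the diagonal and $G$ into $T_{c*}G$. So by
Sato's triangle, $\mu_c$ is the cone of $\Gamma(X;\theta_{ji}(W))$.

The morphism $\theta_{ji}(W)$ is the composite of
$i^{-1}\theta_j(W)\otimes i^!\Bbbk$ and $\theta_i(K)$, and the first of these is
an isomorphism by Lemma \ref{ssP}. Since $u$ is a submersion and $K$ has compact
support, base change and the projection formula identify
$\Gamma(X;\theta_i(K))$ with
\[
\theta_{\{c\}}(P)\colon P_c[-1]\longrightarrow\Gamma_{\{c\}}(\R;P).
\]
The target is the fibre of $P_c\to P_{c-}\oplus P_{c+}$, which is $P_{c+}[-1]$.
Near $c$, the constant sheaf with stalk $P_c$ maps to $P$. Naturality of $\theta$
for this map shows that $\theta_{\{c\}}(P)=\pm\kappa_c[-1]$.
\end{proof}

With $V^i_u=H^iP_u$, we obtain exact sequences
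\begin{equation}\label{les}
\cdots\to V^{i-1}_{c+}\to H^i\mu_c\to V^i_c\to V^i_{c+}\to H^{i+1}\mu_c\to\cdots .
\end{equation}

\section{Persistence and Hamiltonian Isotopy}\label{persistsec}

By Lemma \ref{ssP} and Proposition \ref{cutoff}, the spaces
$V(F,G)_u=H^*P(F,G)_u$ form a persistence module, that is, a functor on
$(\R,\leq)$. Its map from $c$ to $c+$ is induced by $\kappa_c$.

\begin{proposition}\label{factor}
Let $\Lambda_s$ be as in Lemma \ref{normal}, let $F\in D_\Lambda$, and let $G_s$
be given by Theorem \ref{gks}. The structure maps $V(F,F)_u\to V(F,F)_{u+e}$
factor through morphisms of persistence modules
\[
V(F,F)_u\longrightarrow V(F,G_e)_u\longrightarrow V(F,F)_{u+e}.
\]
\end{proposition}
\begin{proof}
Apply Definition \ref{defP} to $\mathscr G$, keeping $s$ as a parameter. We get
sheaves $\mathscr K$ on $X\times\R^2$ and $\mathscr P$ on $\R^2_{u,s}$. The
covector in the proof of Lemma \ref{ssP} acquires the term $-\tau'H_s\,ds$. So the
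slices $s=\mathrm{const}$ are non-characteristic for $\mathscr G$ and
$\mathscr K$, and for these sheaves restriction to a slice $\iota$ equals
$\iota^![1]$. As $\iota^!$ commutes with $j^!\sHom(q_1^{-1}F,q_2^!(-))$, proper
base change gives $\mathscr P|_{\R\times\{s\}}\simeq P(F,G_s)$.

The same formula shows that the covectors in $SS(\mathscr P)$ have the form
$-\tau(du+h\,ds)$ with $\tau\geq0$ and $0\leq h\leq1$. Apply Proposition
\ref{cutoff} with $C=\{u\geq0,\ u+s\geq0\}$, and note that
$(u,0)\preceq(u,e)\preceq(u+e,0)$.
\end{proof}

Call a persistence module \emph{finite} if its spaces are finite dimensional,
vanish for large $|u|$, and are constant on the intervals $(a,b]$ of a finite
subdivision of $\R$. By the normal form for a chain of linear maps, it is a
direct sum of modules $\Bbbk_{(a,b]}$, its \emph{bars}. The following count is a
simple case of the induced matchings of Bauer--Lesnick \cite{BL}.

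\begin{lemma}\label{bars}
Let $V,V'$ be finite, and suppose that the structure maps $V_u\to V_{u+e}$ factor
through morphisms $V_u\to V'_u\to V_{u+e}$. Then $V'$ has at least as many bars as
$V$ has bars longer than $e$.
\end{lemma}
\begin{proof}
The number of bars of a finite module is $\sum_c\dim\ker\kappa_c$, so it does not
increase on passing to a finite submodule. It is also
$\sum_c\dim\operatorname{coker}\kappa_c$, so the same holds for quotients. The
module $\operatorname{im}(V_u\to V_{u+e})$ is a quotient of
$\operatorname{im}(V\to V')\subset V'$, and has one bar for each bar of $V$ longer
than $e$.
\end{proof}

\section{Reeb Chord Estimation}

\subsection{Local Calculation}\label{localsec}

\begin{lemma}\label{local}
Suppose that near $p=(x,\xi,t)\in\Lambda\cap\Lambda'$ the two Legendrians are the
1-jets of $f$ and $g$, and that $x$ is a nondegenerate critical point of $g-f$ of
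index $\lambda$. If $F$ and $G$ have microstalks $A$ and $B$ at $p$, then
$\mu hom(F,G)_p\simeq Hom(A,B)[-\lambda]$.
\end{lemma}
\begin{proof}
By Propositions \ref{muhom}(2) and \ref{microstalk}(1) we may take
$F=A_{\{t=f\}}$ and $G=B_{\{t=g\}}$, and by additivity $A=B=\Bbbk$. Proposition
\ref{muhom}(3) and the Morse lemma then give
\[
\mu hom(F,G)_p\simeq\big(\Gamma_{\{t\geq f\}}\Bbbk_{\{t=g\}}\big)_{(x,t)}
\simeq\big(\Gamma_{\{g-f\geq0\}}\Bbbk_M\big)_x\simeq\Bbbk[-\lambda].\qedhere
\]
\end{proof}

\subsection{Application to Self Chords}\label{selfsec}

\begin{proof}[Proof of Theorems \ref{pure} and \ref{mixed}]
Take $G=F$, so that $\mu_0=\Gamma(\Lambda;\E)$. By \eqref{les},
\[
\dim V^{i-1}_c\leq\dim V^{i-1}_{c+}+\dim H^{i-1}\mu_c,\qquad
\dim V^i_{c+}\leq\dim V^i_c+\dim H^{i+1}\mu_c .
\]
Since $V_u=0$ for large $|u|$, we can iterate the first inequality from
$+\infty$ and the second from $-\infty$. With \eqref{les} at $c=0$, this gives
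\begin{equation}\label{count}
h_i(F)\leq\dim V^{i-1}_{0+}+\dim V^i_0
\leq\sum_{c>0}\dim H^{i-1}\mu_c+\sum_{c<0}\dim H^{i+1}\mu_c .
\end{equation}

A chord $\gamma$ of length $l$ from $a$ to $b$ gives the points
$b\in\Lambda\cap T_l\Lambda$ and $a\in\Lambda\cap T_{-l}\Lambda$. These are all
the intersection points with $c\neq0$. By Lemma \ref{local}, each contributes a
summand of dimension at most $r^2$ to $\mu_c$. Summing \eqref{count} over $i$
proves the inequality of Theorem \ref{mixed}. If $\E$ is a nonzero constant
complex, all microstalks have the same total dimension $r>0$, and
$\sum h_i(F)=r^2\sum b_i(\Lambda;\Bbbk)$.

Now let $F$ have microlocal rank $r$, and put
$\lambda=\operatorname{ind}(f_b-f_a)$. By Lemma \ref{local} and \eqref{degree},
the summands at $b$ and at $a$ are copies of $\Bbbk^{r^2}$ in the respective
degrees
\[
d(b)-d(a)+n-\lambda=\deg\gamma-1,\qquad d(a)-d(b)+\lambda=n-\deg\gamma+1 .
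\]
So the two sums in \eqref{count} equal $r^2|\Q_i(\Lambda)|$ and
$r^2|\Q_{n-i}(\Lambda)|$. This proves Theorem \ref{pure}.
\end{proof}

\subsection{Application to Hamiltonian Pushoffs}\label{pushsec}

\begin{proof}[Proof of Theorem \ref{pushoff}]
Let $I=\{i\mid c_i>\|H\|\}$, and choose $e$ with $\|H\|<e<c_i$ for all $i\in I$.
A Reeb translation of $\Lambda'$ does not change $|\Q(\Lambda,\Lambda')|$, so we
may assume $\Lambda'=\Lambda_e$ with $\Lambda_s$ as in Lemma \ref{normal}. Put
$V=V(F,F)$ and $V'=V(F,G_e)$. Both are finite by \eqref{les} and Lemma
\ref{local}. For either module, \eqref{les} says that $\dim H^i\mu_c$ is the
number of bars of degree $i$ ending at $c$, plus the number of bars of degree
$i-1$ beginning at $c$.

Thus $V$ has $h_i(F)$ bars which are either of the form $(c,0]$ in degree $i$, or
of the form $(0,c]$ in degree $i-1$. In the first case $H^{i+1}\mu_c\neq0$, so by
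Section \ref{selfsec} the number $-c$ is the length of a chord of degree $n-i$. In
the second case $H^{i-1}\mu_c\neq0$, so $c$ is the length of a chord of degree
$i$. Either way the bar has length at least $c_i$. Different $i$ give different
bars. By Proposition \ref{factor} and Lemma \ref{bars}, $V'$ has at least
$\sum_{i\in I}h_i(F)$ bars.

Every bar of $V'$ has two endpoints. By Lemma \ref{local}, the total number of
endpoints is $\sum_c\dim H^*\mu_c(F,G_e)=r^2|\Q(\Lambda,\Lambda')|$.
\end{proof}

\appendix
\section{Sheaves and finite coverings}\label{app}

If the pullback of $\Lambda$ to a finite cover of $M$ carries a sheaf, then so
does $\Lambda$, by direct image. But passing to a cover can lower Betti numbers
modulo $2$. This is the source of Theorem \ref{counter}.

Let $\pi\colon\widetilde M\to M$ be a Galois covering of closed connected
manifolds of dimension at least $2$, with group $\Gamma$. For $0\leq j\leq3$, let
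$N_j\to M$ be an intermediate covering of degree $m_j$, and let $f_j$ be a smooth
function on $N_j$. Composing $f_j$ with the maps $\widetilde M\to N_j$ over $M$
gives $m_j$ functions on $\widetilde M$, the \emph{sheets of level $j$}. We write
$|\beta|$ for the level of a sheet $\beta$.

\begin{lemma}\label{construct}
Let $A$ be a finite dimensional graded vector space. Assume the following.
\begin{enumerate}
\item[(a)] The difference of any two sheets is a Morse function. If their levels
agree, $0$ is not a critical value.
\item[(b)] The space $\bigoplus_\beta A[-|\beta|]$ has an acyclic differential
$\partial$ which strictly raises the level. Its component between any two sheets
of consecutive levels is invertible.
\end{enumerate}
Then there are a chord generic Legendrian
$\Lambda\cong N_0\#N_1\#N_2\#N_3$ in $J^1(M)$ and $F\in D_\Lambda$ with perfect
stalks and microstalk $A^{\oplus|\Gamma|}[-j]$ on the summand $N_j$. The chords of
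$\Lambda$ inject into the $\Gamma$-orbits of critical points of differences of
sheets, preserving levels and Morse indices.
\end{lemma}
\begin{proof}
The 1-jets of the $f_j$ form an immersed Legendrian in $J^1(M)$ whose chords
correspond to these orbits. After a small generic perturbation of the $f_j$,
distinct chords lie over distinct points of $M$ and have distinct critical
values. Add constants to the $f_j$ so that every sheet of level $j$ is $\leq$
every sheet of level $j+1$, with equality attained. Over $M$, equality then holds
for one pair of sheets at one point $x_j$, for each $j=0,1,2$.

We perform the usual surgery at these three points. In Morse coordinates $y$ at
$x_j$ the two sheets are $w(y)\pm|y|^2$. Replace them by $w(y)\pm\rho(|y|)$, where
\[
\rho(v)=0\ \text{ for }v\leq\epsilon,\qquad
\rho(v)=(v-\epsilon)^{3/2}\ \text{ for $v$ just above }\epsilon,\qquad
\rho(v)=v^2\ \text{ for }v\geq2\epsilon .
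\]
We take $\rho$ smooth with $\rho'>0$ for $v>\epsilon$, and $\rho'=O(\epsilon)$ on
$[0,2\epsilon]$. Delete the two coinciding discs $|y|<\epsilon$. The sheets are
now joined along a cusp edge, and we obtain a smooth embedded Legendrian
connected sum $\Lambda$. There is no new chord between the two sheets, as
$\rho'>0$. For small $\epsilon$ there is no other new chord, as the remaining
sheets have differential different from $dw$ at $x_j$.

The modified sheets, with the discs retained, are $C^1$ functions, and
$\beta\leq\beta'$ whenever $|\beta|<|\beta'|$. Hence $\partial$ and the restriction
maps $\Bbbk_{\{t\geq\beta\}}\to\Bbbk_{\{t\geq\beta'\}}$ make
\[
\widetilde F=\bigoplus_\beta A[-|\beta|]_{\{t\geq\beta(x)\}}
\]
a complex of sheaves on $\widetilde M\times\R$. It has compact support because
$\partial$ is acyclic. Its singular support at infinity lies in the 1-jets of the
sheets \cite[Proposition 5.3.3]{KS}. Near a point of a deleted disc, the two
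coinciding sheets span a subcomplex which is acyclic by (b), and the quotient is
constant. So these discs do not contribute. Take
$F=(\pi\times\mathrm{id})_*\widetilde F$.
\end{proof}

We use the following observation to obtain (b). Over an infinite field, if the
three maps of a complex $\Bbbk^{m_0}\to\Bbbk^{m_1}\to\Bbbk^{m_2}\to\Bbbk^{m_3}$
are nonzero, then in generic bases all their matrix entries are nonzero.

\begin{proof}[Proof of Theorem \ref{counter}(1)]
Let the quaternion group $\Gamma=Q_8$ act on $\widetilde M=S^7\subset\mathbb H^2$
by scalars. The quotient $M$ is orientable and spin, since the action factors
through the simply connected group $Sp(1)$. Take $N_0=N_3=M$ and $N_1=N_2=S^7$.
Condition (b) holds with $A=\Bbbk$: use a complex
$\Bbbk\to\Bbbk^8\to\Bbbk^8\to\Bbbk$ with maps of ranks $1,7,1$.

The squared norm of the second coordinate of $\mathbb H^2$ is a Morse--Bott
function on $M$. Its critical manifolds are two copies of $S^3/Q_8$, of indices
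$0$ and $4$. Perturb it using a Morse function on $S^3/Q_8$ with one local minimum
and one local maximum. The resulting Morse function $h$ has exactly one critical
point of index $0$ and one of index $3$. For a nonzero linear function $\ell$ on
$S^7$ and small $\varepsilon>0$, set
\[
f_0=0,\qquad f_1=\ell,\qquad f_2=2\ell,\qquad f_3=\varepsilon h .
\]
Since $\Gamma$ acts freely and orthogonally, every difference of sheets except
$f_3-f_0$ is a nonzero linear function or a small perturbation of one. So (a)
holds, and these differences have critical points of index $0$ and $7$ only.

The sheaf of Lemma \ref{construct} has microlocal rank $8$, with $d=-j$ on level
$j$. By \eqref{degree}, a chord of index $\lambda$ from level $j$ to level $j'$
has degree $8-(j'-j)-\lambda$. If $(j,j')\neq(0,3)$, this lies in
$\{-1,0,1,6,7,8\}$. If $(j,j')=(0,3)$, it is $5-\lambda$. Therefore
$|\Q_2(\Lambda)|\leq1$ and $|\Q_5(\Lambda)|\leq1$. On the other hand,
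\[
b_2(\Lambda;\Bbbk)=2\,b_2(M;\Bbbk)=2\dim H^2(Q_8;\Bbbk)=4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(2)]
Let $\widetilde M=S^{111}\times S^1$ and
$M=\mathbb{RP}^{111}\times\mathbb{RP}^1$, which is orientable and spin as
$111\equiv3\bmod4$. Take $N_0=M$, $N_1=N_2=\widetilde M$ and
$N_3=S^{111}\times\mathbb{RP}^1$. With $x,y$ the height functions of the two
spheres and $\varepsilon>0$ small, set
\[
f_0=0,\qquad f_1=\exp(x+2y),\qquad f_2=\varepsilon f_1,\qquad
f_3=\varepsilon^2\exp(x+y^2).
\]
Up to symmetries and constant factors, the differences within one level are
\[
\exp(2y)\sinh x,\qquad \exp(x)\sinh 2y,\qquad\sinh(x+2y),\qquad \exp(y^2)\sinh x .
\]
A difference between levels is, after rescaling, a small perturbation of a single
nonzero sheet. So (a) holds, and every difference has at most $8$ critical points.
There are $11$ sheets, so there are at most $\binom{11}{2}\cdot8/4=110$ orbits of
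critical points.

For (b), let $C'$ and $C''$ be complexes $\Bbbk\to\Bbbk^4\to\Bbbk^4\to\Bbbk^2$ in
generic bases, with maps of ranks $1,2,2$ and $1,3,1$. The cohomology of $C'$ is
$\Bbbk$ at level $1$, and that of $C''$ is $\Bbbk$ at level $3$. To the
differential of $C'[-1]\oplus C''$ add a map $C'^{\,1}\to C''^{\,3}$ which kills
the image of $C'^{\,0}$ and induces $H^1C'\simeq H^3C''$. The result is acyclic,
and gives (b) with $A=\Bbbk\oplus\Bbbk[-1]$. Hence
\[
|\Q(\Lambda)|\leq110<112=\tfrac12\sum_ib_i(M;\Bbbk)
\leq\tfrac12\sum_ib_i(\Lambda;\Bbbk).\qedhere
\]
\end{proof}

\begin{remark}
A small Legendrian isotopy makes these examples real analytic
\cite[Corollary 6.25]{CE} without changing the numbers $|\Q_i(\Lambda)|$, and $F$
follows by Theorem \ref{gks}. So they also exist in the subanalytic setting of
\cite{Li}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Arnold} V.~I. Arnol'd, \emph{First steps in symplectic topology},
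Russian Math. Surveys \textbf{41} (1986), no.~6, 1--21.

\bibitem{AI} T.~Asano and Y.~Ike, \emph{Persistence-like distance on Tamarkin's
category and symplectic displacement energy}, J. Symplectic Geom. \textbf{18}
(2020), 613--649.

\bibitem{BL} U.~Bauer and M.~Lesnick, \emph{Induced matchings and the algebraic
stability of persistence barcodes}, J. Comput. Geom. \textbf{6} (2015), 162--191.

\bibitem{CE} K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and
back}, Amer. Math. Soc. Colloq. Publ. 59, 2012.

\bibitem{DRG} G.~Dimitroglou Rizell and R.~Golovko, \emph{Estimating the number
of Reeb chords using a linear representation of the characteristic algebra},
Algebr. Geom. Topol. \textbf{15} (2015), 2885--2918.

\bibitem{DRS} G.~Dimitroglou Rizell and M.~Sullivan, \emph{The persistence of the
Chekanov--Eliashberg algebra}, Selecta Math. \textbf{26} (2020), no.~5.

\bibitem{EEMS} T.~Ekholm, Y.~Eliashberg, E.~Murphy and I.~Smith,
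\emph{Constructing exact Lagrangian immersions with few double points}, Geom.
Funct. Anal. \textbf{23} (2013), 1772--1803.

\bibitem{EESdual} T.~Ekholm, J.~Etnyre and J.~Sabloff, \emph{A duality exact
sequence for Legendrian contact homology}, Duke Math. J. \textbf{150} (2009),
1--75.

\bibitem{EESnon} T.~Ekholm, J.~Etnyre and M.~Sullivan, \emph{Non-isotopic
Legendrian submanifolds in $\R^{2n+1}$}, J. Differential Geom. \textbf{71}
(2005), 85--128.

\bibitem{EESori} T.~Ekholm, J.~Etnyre and M.~Sullivan, \emph{Orientations in
Legendrian contact homology and exact Lagrangian immersions}, Internat. J. Math.
\textbf{16} (2005), 453--532.

\bibitem{Gui} S.~Guillermou, \emph{Sheaves and symplectic geometry of cotangent
bundles}, Ast\'erisque \textbf{440} (2023).

\bibitem{GKS} S.~Guillermou, M.~Kashiwara and P.~Schapira, \emph{Sheaf
quantization of Hamiltonian isotopies and applications to nondisplaceability
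problems}, Duke Math. J. \textbf{161} (2012), 201--245.

\bibitem{GS} S.~Guillermou and P.~Schapira, \emph{Microlocal theory of sheaves
and Tamarkin's non displaceability theorem}, in Homological mirror symmetry and
tropical geometry, Springer, 2014, 43--85.

\bibitem{Ike} Y.~Ike, \emph{Compact exact Lagrangian intersections in cotangent
bundles via sheaf quantization}, Publ. Res. Inst. Math. Sci. \textbf{55} (2019),
737--778.

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds},
Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem{KL} C.~Kuo and W.~Li, \emph{Spherical adjunction and Serre functor from
microlocalization}, arXiv:2210.06643.

\bibitem{Li} W.~Li, \emph{Estimating Reeb chords using microlocal sheaf theory},
arXiv:2106.04079.

\bibitem{ST} J.~Sabloff and L.~Traynor, \emph{Obstructions to Lagrangian
cobordisms between Legendrians via generating families}, Algebr. Geom. Topol.
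\textbf{13} (2013), 2733--2797.

\bibitem{Tam} D.~Tamarkin, \emph{Microlocal condition for non-displaceability},
in Algebraic and analytic microlocal analysis, Springer, 2018, 99--223.

\end{thebibliography}
\end{document}
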